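\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\G}{\mathcal G}

\title[Commensurability in right-angled buildings]{Commensurability and retractions\\ in hyperbolic right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Haglund's theorem that any two uniform lattices of Bourdon's building $I_{p,q}$ are commensurable when $p\ge 6$. The proof also covers $p=5$, and the type-preserving uniform lattices of every locally finite Gromov-hyperbolic regular right-angled building. It needs no separability theorem and no special cube complexes. The only tools are the standard retractions of a graph product and basic Bass--Serre theory.
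\end{abstract}

\maketitle

\section{Introduction}

When does a locally finite complex $X$ have only one uniform lattice, up to finite index and conjugation?

By a \emph{uniform lattice} we mean a subgroup of $\Aut(X)$ with finite vertex stabilizers and finitely many orbits of vertices. Two subgroups of a group $G$ are \emph{commensurable in $G$} if they have finite index subgroups which are conjugate in $G$. In a tree all uniform lattices are commensurable, by Leighton \cite{Leighton} and Bass--Kulkarni \cite{BK}. In a product of two trees this can fail, as Wise \cite{WiseThesis} and Burger--Mozes \cite{BM} discovered.

\subsection{Right-angled buildings}

For $p\ge4$ and $q\ge 2$, Bourdon's building $I_{p,q}$ is the simply connected polygonal complex whose faces are $p$--gons and whose vertex links are complete bipartite graphs $K_{q,q}$ \cite[Proposition 2.2.1]{Bourdon}. The case $p=4$ is a product of trees. For $p\ge 6$ the following statement is the main theorem of Haglund's paper \cite[Theorem 1.1]{Haglund}, where it settles a question of Bourdon.

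\begin{thm}\label{thm:bourdon}
Let $p\ge5$ and $q\ge2$. Any two uniform lattices of $I_{p,q}$ are commensurable in the full automorphism group $\Aut(I_{p,q})$.
\end{thm}

We prove it by induction inside a larger class of buildings. Let $\Gamma$ be a graph product of nontrivial finite groups along a finite graph $\G$. Let $\Delta$ be its right-angled building, whose chambers are the elements of $\Gamma$, and let $\Aut_0(\Delta)$ be the group of type-preserving automorphisms. An action of a group on $\Delta$ by such automorphisms is \emph{geometric} if it has finite chamber stabilizers and finitely many orbits of chambers. It need not be faithful.

\begin{thm}\label{thm:main}
Assume that $\G$ has no induced $4$--cycle, and let $\Lambda$ act geometrically on $\Delta$. Then there are a finite index subgroup $\Lambda'\subset\Lambda$, an isomorphism $\iota$ from $\Lambda'$ onto a finite index subgroup of $\Gamma$, and $f\in\Aut_0(\Delta)$, such that
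\[
f(gx)=\iota(g)f(x)\qquad\text{for all } g\in\Lambda',\ x\in\Delta .
\]
\end{thm}

\begin{cor}\label{cor:hyp}
If $\Delta$ is Gromov-hyperbolic, then every uniform lattice in $\Aut_0(\Delta)$ is commensurable with $\Gamma$ in $\Aut_0(\Delta)$.
\end{cor}

\begin{proof}
Hyperbolicity is equivalent to the absence of induced $4$--cycles in $\G$ \cite{Meier}. For a subgroup of $\Aut_0(\Delta)$, the conclusion of Theorem~\ref{thm:main} reads $f\Lambda'f^{-1}=\iota(\Lambda')$.
\end{proof}

This is Haglund's general criterion \cite[Theorem 1.3]{Haglund} with its separability hypothesis removed.

\subsection{Earlier work}

The statements above are known, and our contribution is the proof. Haglund shows that a lattice is commensurable with $\Gamma$ once a finite index subgroup has no \emph{holonomy}, which means that its wall stabilizers do not permute the sides of their walls. He obtains such a subgroup from the separability of quasiconvex subgroups. For $I_{p,q}$ with $p\ge 6$, separability is a theorem of Wise \cite[Theorem 10.1]{WisePolygons}. For the other hyperbolic buildings it follows from Agol's theorem \cite{Agol} and the theory of special cube complexes \cite{HWspecial}. Shepherd \cite[Corollary 1.9]{Shepherd} extended Corollary~\ref{cor:hyp} to lattices which do not preserve types, again using Agol's theorem. In all these proofs the finite quotients of the lattice come from a deep external result. Here they are constructed by hand, and none of the results just mentioned is used.

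Several ideas are borrowed. The reduction to holonomy is Haglund's, and our colourings are a variant of his atlases \cite[Section 6]{Haglund} and of the colourings of De Medts, Silva and Struyve \cite[Section 2.4]{DSS}. Splitting along walls and matching finite covers of the pieces by means of retractions is the strategy of Wise \cite{WisePolygons} and Haglund--Wise \cite{HWcomb}. Huang \cite{Huang} carried it out for right-angled Artin groups, by induction on a defining graph without induced $4$--cycles, and his induction is the closest precedent for ours. Passing commuting retractions to a finite quotient is a device of Minasyan \cite[Section 4]{Minasyan}.

What makes the present proof short is Proposition~\ref{prop:extend}. There the single formula \eqref{eq:cutoff} does the work of canonical completion and of trivial wall projections, for which see \cite{HWcomb,Imitator}.

\section{Outline of paper}

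Section~\ref{sec:building} fixes notation. In Section~\ref{sec:labels} we show that any labelling of $\Delta$ develops into a map $\Delta\to\Gamma$. When the labelling is a colouring this map is an automorphism, so Theorem~\ref{thm:main} amounts to finding a virtually invariant colouring.

Such a colouring is found by induction on the number of vertices of $\G$. The walls of one type cut $\Delta$ into a tree of smaller buildings, to which the induction hypothesis applies. To assemble a finite quotient of $\Lambda$, we need finite quotients of the vertex groups which agree \emph{exactly} on the edge groups. In Section~\ref{sec:extend} we extend a labelling from one side of a wall to the adjacent piece, in such a way that the stabilizers of inequivalent sides acquire finite image. In Section~\ref{sec:kill} we use this to match the quotients and kill the holonomy.

We do not treat the results of \cite{Haglund} on Davis complexes and on general polygonal complexes. Nor do we treat automorphisms which change types, except for $I_{p,q}$.

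\begin{prob}
Is there an equally direct proof of Shepherd's extension of Corollary~\ref{cor:hyp} to the full automorphism group?
\end{prob}

\section{The building of a graph product}\label{sec:building}

Let $\G$ be a finite simplicial graph with vertex set $I$, and let $(G_i)_{i\in I}$ be nontrivial finite groups. The graph product $\Gamma$ is the free product of the $G_i$, modulo the relations that $G_i$ and $G_j$ commute when $i$ and $j$ are adjacent. We write $i^\perp$ for the set of neighbours of $i$.

For $J\subset I$, let $\Gamma_J$ be the subgroup generated by the $G_j$ with $j\in J$. Let $\rho_J\colon\Gamma\to\Gamma_J$ be the retraction which fixes these $G_j$ and kills the others. Checking on generators gives
\begin{equation}\label{eq:retract}
\rho_J\circ\rho_{J'}=\rho_{J\cap J'} .
\end{equation}
The same rule defines a left inverse to the natural map from the graph product over $J$ to $\Gamma$. So $\Gamma_J$ is the graph product over the subgraph induced on $J$. In particular $\Gamma_J$ is finite when $J$ is a clique, and $\Gamma_{\{i\}\cup i^\perp}=G_i\times\Gamma_{i^\perp}$.

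\begin{defn}[Building]
The set of \emph{chambers} of $\Delta$ is $\Gamma$. A \emph{$J$--residue} is a coset $x\Gamma_J$, and an \emph{$i$--panel} is a coset $xG_i$. The group $\Aut_0(\Delta)$ consists of the permutations of the chambers which, for every $i$, send $i$--panels onto $i$--panels. It contains $\Gamma$, acting by left multiplication.
\end{defn}

The vertices of the usual cubical realization of $\Delta$ are the residues whose type is a clique (possibly empty), and $\Aut_0(\Delta)$ is its group of type-preserving automorphisms. We will only use chambers.

The $J$--residues are the classes of the equivalence relation generated by the $j$--panels with $j\in J$, so $\Aut_0(\Delta)$ permutes them. Each is a copy of the building $\Delta_J$ of $\Gamma_J$. We write $\Lambda_Y$ for the stabilizer of a set of chambers $Y$ in a group $\Lambda$. Suppose $\Lambda$ acts geometrically. Since the $J$--residues partition $\Delta$, they fall into finitely many $\Lambda$--orbits, and $\Lambda_Y$ acts geometrically on $Y$ for each $J$--residue $Y$.

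\section{Labellings and colourings}\label{sec:labels}

\begin{defn}
A \emph{labelling} $\kappa$ is a family of maps $\kappa_i\colon\Delta\to G_i$, $i\in I$, such that $\kappa_i$ is constant on every $i^\perp$--residue. It is a \emph{colouring} if, in addition, $\kappa_i$ is bijective on every $i$--panel. A \emph{development} of $\kappa$ is a map $F\colon\Delta\to\Gamma$ such that
\[
F(x)^{-1}F(y)=\kappa_i(x)^{-1}\kappa_i(y)\qquad\text{whenever $x,y$ lie in a common $i$--panel.}
\]
\end{defn}

These notions depend only on the panels, so they are transported by automorphisms. They also make sense on a $J$--residue, viewed as a copy of $\Delta_J$.

\begin{lem}\label{lem:develop}
Let $\kappa$ be a labelling.
\begin{enumerate}
\item It has a development $F$, unique up to left multiplication by an element of $\Gamma$.
\item If a group $U$ acts on $\Delta$ by type-preserving automorphisms and preserves each $\kappa_i$, then there is a homomorphism $\varphi\colon U\to\Gamma$ with $F(ux)=\varphi(u)F(x)$ for all $u$ and $x$.
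\item If $\kappa$ is a colouring, then $F\in\Aut_0(\Delta)$. If moreover the action of $U$ is free and geometric, then $\varphi$ is injective and its image has finite index.
\end{enumerate}
\end{lem}

We say that $\varphi$ is \emph{induced} by $\kappa$.

\begin{proof}
(1) Let $g\in G_i$ act on the right of $\Delta\times\Gamma$ by
\[
(x,z)\cdot g=\bigl(xg,\ z\,\kappa_i(x)^{-1}\kappa_i(xg)\bigr).
\]
This is an action of $G_i$. If $j$ is adjacent to $i$, then $\kappa_i$ is unchanged by right multiplication by $G_j$, and symmetrically. As $G_i$ and $G_j$ commute in $\Gamma$, their actions commute. So $\Gamma$ acts, and the formula $(1,1)\cdot x=(x,F(x))$ defines a development. Uniqueness holds because any two chambers are joined by a chain of panels.

(2) The map $F\circ u$ is also a development, so it equals $\varphi(u)F$ for a unique $\varphi(u)\in\Gamma$. Clearly $\varphi(uv)=\varphi(u)\varphi(v)$.

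(3) For $g\in G_i$, let $x*g$ be the chamber of $xG_i$ with $\kappa_i(x*g)=\kappa_i(x)g$. This is a right action of $G_i$ whose orbits are the $i$--panels. For adjacent $i,j$, the pair $(\kappa_i,\kappa_j)$ maps each residue $xG_iG_j$ bijectively onto $G_i\times G_j$, and turns the two actions into right multiplication on the two factors. So they commute, and $*$ extends to a transitive action of $\Gamma$ on $\Delta$. By definition $F(x*g)=F(x)g$. An equivariant map from a transitive $\Gamma$--set to $\Gamma$ is bijective, and it sends $G_i$--orbits onto $G_i$--orbits. Hence $F\in\Aut_0(\Delta)$. Finally, $F$ conjugates the action of $U$ to left multiplication through $\varphi$, which gives the last assertion.
\end{proof}

\section{Extending a labelling from a residue}\label{sec:extend}

\begin{prop}\label{prop:extend}
Let $L\subset I$ satisfy the following condition:
\begin{equation}\label{eq:M}
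l^\perp\cap m^\perp\subset L\qquad\text{for all distinct nonadjacent } l,m\in L .
\end{equation}
Let $V$ act geometrically on $\Delta$, and assume that some finite index subgroup of $V$ acts freely and preserves a colouring. Let $E$ be an $L$--residue, let $H\subset V_E$ have finite index, and let $\iota\colon H\to\Gamma_L$ be induced by an $H$--invariant labelling $\lambda$ of $E$.

Then there are a finite index subgroup $U\subset V$ and a homomorphism $\varphi\colon U\to\Gamma_L$ such that:
\begin{enumerate}
\item $U_E\subset H$, and $\varphi=\iota$ on $U_E$;
\item $\varphi(U_{E'})$ is finite for every $L$--residue $E'$ outside the $U$--orbit of $E$.
\end{enumerate}
\end{prop}

\begin{proof}
We may replace $V$ by a finite index subgroup, and $H$ by its intersection with that subgroup. By Lemma~\ref{lem:develop} we may then assume that $V$ is a finite index subgroup of $\Gamma$ acting by left multiplication. After a translation, $E=\Gamma_L$. Thus $H$ has finite index in $\Gamma_L$.

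Let $n$ be the index of $V\cap\rho_L^{-1}(H)$ in $\Gamma$, and let $U$ be the intersection of the kernels of all homomorphisms from $\Gamma$ to the symmetric group of degree $n$. There are finitely many of these, so $U$ is normal of finite index. It is mapped into itself by every endomorphism of $\Gamma$. It lies in $V\cap\rho_L^{-1}(H)$, so
\[
U_E=U\cap\Gamma_L\subset\rho_L(U)\subset H .
\]

For $l\in L$ consider the subgroup $P_l=U\,\Gamma_{L\cup l^\perp}$. We claim that
\begin{equation}\label{eq:meet}
P_l\cap P_m=U\,\Gamma_L\qquad\text{for distinct nonadjacent } l,m\in L .
\end{equation}
Indeed, all the retractions descend to $\Gamma/U$. The image there of an element of $P_l\cap P_m$ is fixed by $\rho_{L\cup l^\perp}$ and by $\rho_{L\cup m^\perp}$. It is therefore fixed by their composite, which is $\rho_L$ by \eqref{eq:retract} and \eqref{eq:M}. This proves one inclusion, and the other is obvious.

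Put $\kappa_j=1$ for $j\notin L$, and for $l\in L$ put
\begin{equation}\label{eq:cutoff}
\kappa_l(x)=
\begin{cases}
\lambda_l(\rho_L(x)) & \text{if } x\in P_l,\\
1 & \text{if } x\notin P_l.
\end{cases}
\end{equation}
The set $P_l$ is a union of $l^\perp$--residues, and $\rho_L$ maps each $l^\perp$--residue into an $(L\cap l^\perp)$--residue of $E$. So $\kappa$ is a labelling. It is $U$--invariant, because $U\subset P_l$ and $\rho_L(U)\subset H$. Its restriction to $E$ is $\lambda$.

Let $F$ be the development of $\kappa$ which extends the development of $\lambda$ defining $\iota$. It takes values in $\Gamma_L$, since $\kappa_j=1$ for $j\notin L$. The induced homomorphism $\varphi\colon U\to\Gamma_L$ satisfies (1).

Now let $E'=x\Gamma_L$ lie outside the $U$--orbit of $E$, so that $x\notin U\Gamma_L$. By \eqref{eq:meet}, the set $C=\{l\in L: x\in P_l\}$ is a clique. For $l\in L\setminus C$, the coset $E'$ misses $P_l$, so $\kappa_l=1$ on $E'$. Hence $F(E')$ lies in the finite set $F(x)\Gamma_C$. Since $\varphi(U_{E'})F(x)\subset F(E')$, assertion (2) follows.
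\end{proof}

\section{Killing the holonomy}\label{sec:kill}

We need four facts from Bass--Serre theory \cite[I.4.1, I.5, II.2.6]{Serre}. The coset graph of an amalgam is a tree. A group acting on a tree without inversion is the fundamental group of the quotient graph of groups. Vertex groups embed in the fundamental group of a graph of groups. The fundamental group of a finite graph of finite groups has a free subgroup of finite index. The next lemma is a standard consequence.

\begin{lem}\label{lem:glue}
Let $\Lambda$ act on a tree, without inversion and with finite quotient. Suppose given a finite index subgroup $N_v\subset\Lambda_v$ for each vertex $v$, such that $N_{gv}=gN_vg^{-1}$ for all $g\in\Lambda$, and $N_v\cap\Lambda_e=N_w\cap\Lambda_e$ for each edge $e=\{v,w\}$. Then some finite index subgroup of $\Lambda$ meets each $\Lambda_v$ exactly in $N_v$.
\end{lem}

\begin{proof}
In the quotient graph of groups, divide each vertex group by its normal subgroup $N_v$, and each edge group by the common intersection. The edge maps stay injective, so we get a finite graph of finite groups. There is a natural homomorphism from $\Lambda$ to its fundamental group, whose restriction to $\Lambda_v$ has kernel $N_v$ and finite image. Take the preimage of a free subgroup of finite index.
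\end{proof}

\begin{thm}\label{thm:colour}
Assume that $\G$ has no induced $4$--cycle, and let $\Lambda$ act geometrically on $\Delta$. Then some finite index subgroup of $\Lambda$ acts freely on the chambers and preserves a colouring.
\end{thm}

\begin{proof}
We argue by induction on $|I|$. If $I$ is empty then $\Lambda$ is finite, and the trivial subgroup will do. Otherwise fix $i\in I$, and set $L=i^\perp$ and $J=I\setminus\{i\}$. The induction hypothesis applies to $\Delta_L$ and to $\Delta_J$.

Call the $(L\cup\{i\})$--residues \emph{walls}, the $J$--residues \emph{pieces}, and the $L$--residues \emph{sides}. A side $E$ lies in one wall $T(E)$ and in one piece $R(E)$. Since $\Gamma_{L\cup\{i\}}=G_i\times\Gamma_L$, a wall has $|G_i|$ sides, and each of its $i$--panels meets each of its sides in exactly one chamber. In particular $\Lambda_E$ has finite index in $\Lambda_{T(E)}$. Comparing presentations gives
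\[
\Gamma=\Gamma_{L\cup\{i\}}*_{\Gamma_L}\Gamma_J .
\]
So the graph whose vertices are the walls and the pieces, with an edge $E$ joining $T(E)$ to $R(E)$ for each side $E$, is a tree. The group $\Lambda$ acts on it without inversion and with finite quotient.

\medskip\noindent\textbf{Step 1: Charts on walls.}
A \emph{chart} on a wall $T$ is an injective homomorphism $\iota\colon H\to\Gamma_L$ with finite index image, such that:
\begin{itemize}
\item $H$ has finite index in $\Lambda_T$ and stabilizes every side of $T$;
\item for every side $E$ of $T$, the homomorphism $\iota$ is induced by an $H$--invariant colouring of $E$.
\end{itemize}
Note that $H$ then acts freely on the chambers of $T$.

Every wall has a chart. Indeed, the $i$--panels of $T$ form a copy of $\Delta_L$ on which $\Lambda_T$ acts geometrically. By induction, a finite index subgroup $H$ acts freely on this copy and preserves a colouring. Shrink $H$ so that it stabilizes every side of $T$, and let $\iota$ be given by Lemma~\ref{lem:develop}. Sending a chamber to its $i$--panel identifies each side $H$--equivariantly with this copy of $\Delta_L$, so $\iota$ is a chart.

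An element $g\in\Lambda$ carries $\iota$ to the chart $h\mapsto\iota(g^{-1}hg)$ on $gT$. Choose a chart on one wall in each $\Lambda$--orbit, and let $\mathcal C$ be the set of all translates of these charts.

\medskip\noindent\textbf{Step 2: Extensions to pieces.}
Condition \eqref{eq:M} holds for $L$ in the graph induced on $J$. For if distinct nonadjacent $l,m\in L$ had a common neighbour $j\in J\setminus L$, then $i,l,j,m$ would form an induced $4$--cycle.

Consider the pairs $(E,\iota)$, where $E$ is a side and $\iota\in\mathcal C$ is a chart on $T(E)$. They form finitely many $\Lambda$--orbits. For one pair in each orbit, apply Proposition~\ref{prop:extend} to the action of $V=\Lambda_{R(E)}$ on $R(E)\cong\Delta_J$. This is allowed by the induction hypothesis, and it gives a homomorphism $\varphi\colon U\to\Gamma_L$.

Let $\mathcal X$ be the set of all $\Lambda$--translates of the chosen triples $(E,\iota,\varphi)$. It has finitely many orbits. Each of its triples satisfies conclusions (1) and (2) of the proposition, and every pair $(E,\iota)$ as above occurs in some triple.

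\medskip\noindent\textbf{Step 3: Matching finite quotients.}
Let $K$ be a normal subgroup of finite index in $\Gamma_L$. For a wall $T$ and a piece $R$, set
\[
N_T=\bigcap_{\substack{(E,\iota,\varphi)\in\mathcal X\\ E\subset T}}\iota^{-1}(K),
\qquad\qquad
N_R=\bigcap_{\substack{(E,\iota,\varphi)\in\mathcal X\\ E\subset R}}\varphi^{-1}(K).
\]
Each of these is the intersection of finitely many conjugacy classes of finite index subgroups of $\Lambda_T$, respectively $\Lambda_R$. So it has finite index. The family is $\Lambda$--equivariant because $\mathcal X$ is invariant.

Say that a statement holds \emph{for small $K$} if it holds for all $K$ contained in some fixed finite index subgroup of $\Gamma_L$. Then:
\begin{equation}\label{eq:small}
\text{if $B\subset\Lambda_T$ has finite index, then $N_T\subset B$ for small $K$.}
\end{equation}
To see this, take a chart $\iota\colon H\to\Gamma_L$ in $\mathcal C$ on $T$. As $\iota$ is injective, it is enough that $K\subset\iota(B\cap H)$, and this subgroup has finite index in $\Gamma_L$.

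We claim that, for small $K$,
\begin{equation}\label{eq:contain}
N_{T(E')}\subset\varphi^{-1}(K)\qquad\text{for all $(E,\iota,\varphi)\in\mathcal X$ and all sides $E'\subset R(E)$.}
\end{equation}
By equivariance it suffices to treat one triple in each $\Lambda$--orbit. As $\varphi^{-1}(K)$ is normal in the domain $U$ of $\varphi$, it then suffices to treat one side $E'$ in each $U$--orbit. This leaves finitely many cases, of two kinds.
\begin{itemize}
\item \emph{$E'=E$.} By \eqref{eq:small}, $N_{T(E)}\subset U_E$ for small $K$. On $U_E$ we have $\varphi=\iota$, and $N_{T(E)}\subset\iota^{-1}(K)$ by definition.
\item \emph{$E'$ is outside the $U$--orbit of $E$.} Then $\varphi(U_{E'})$ is finite, so $U_{E'}\cap\ker\varphi$ has finite index in $\Lambda_{T(E')}$. By \eqref{eq:small} it contains $N_{T(E')}$ for small $K$.
\end{itemize}
This proves the claim. Fix $K$ satisfying \eqref{eq:contain}.

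Let $E$ be any side, with $T=T(E)$ and $R=R(E)$. By \eqref{eq:contain} we have $N_T\subset N_R$, and $N_T\subset\Lambda_E$ because domains of charts stabilize sides. Conversely let $g\in N_R\cap\Lambda_E$, and let $\iota\in\mathcal C$ be any chart on $T$. Choose $\varphi\colon U\to\Gamma_L$ with $(E,\iota,\varphi)\in\mathcal X$. Then $g\in U_E$, so $g$ is in the domain of $\iota$ and $\iota(g)=\varphi(g)\in K$. Hence $g\in N_T$. We have shown that
\[
N_R\cap\Lambda_E=N_T=N_T\cap\Lambda_E .
\]

\medskip\noindent\textbf{Step 4: The colouring.}
By Lemma~\ref{lem:glue} there is a finite index subgroup $\Lambda^i\subset\Lambda$ with $\Lambda^i\cap\Lambda_T=N_T$ for every wall $T$. Since $N_T$ lies in the domain of a chart, it acts freely on $T$ and stabilizes every side of $T$. Every chamber lies in a wall, so $\Lambda^i$ acts freely on $\Delta$.

For one wall in each $\Lambda^i$--orbit, choose a bijection from its set of sides onto $G_i$. Transport these bijections by $\Lambda^i$. There is no ambiguity, because an element of $\Lambda^i$ which stabilizes a wall stabilizes each of its sides. Let $\kappa_i(x)$ be the element attached to the side containing $x$. Then $\kappa_i$ is $\Lambda^i$--invariant, constant on $i^\perp$--residues and bijective on $i$--panels.

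Do this for every $i\in I$. The finite index subgroup $\bigcap_{i\in I}\Lambda^i$ acts freely and preserves the colouring $(\kappa_i)_{i\in I}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda'$ and $\kappa$ be given by Theorem~\ref{thm:colour}. Take for $f$ a development of $\kappa$ and for $\iota$ the induced homomorphism, and apply Lemma~\ref{lem:develop}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bourdon}]
Let $\G$ be the cycle with vertex set $\mathbb Z/p$, and let every $G_i$ be $\mathbb Z/q$. In Bourdon's description \cite{Bourdon}, the faces, edges and vertices of $I_{p,q}$ are the chambers, panels and $\{i,i+1\}$--residues of $\Delta$, with incidence given by inclusion. So $\Aut_0(\Delta)$ is the group of automorphisms of $I_{p,q}$ which preserve types.

An arbitrary automorphism of $I_{p,q}$ permutes the types around each face by a symmetry of the $p$--gon. For two faces with a common edge, these symmetries agree on the types of both endpoints of that edge, so they are equal. The symmetry is therefore independent of the face. This gives a homomorphism from $\Aut(I_{p,q})$ to a finite dihedral group, with kernel $\Aut_0(\Delta)$.

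Hence a uniform lattice of $I_{p,q}$ has a finite index subgroup in $\Aut_0(\Delta)$, which acts geometrically since $I_{p,q}$ is locally finite. For $p\ge5$ the cycle $\G$ has no induced $4$--cycle. By Theorem~\ref{thm:main} every uniform lattice is commensurable with $\Gamma$, and so any two are commensurable with each other.
\end{proof}

\begin{rem}
Apart from passing to induced subgraphs, the hypothesis on $\G$ is used only in Step~2, to check \eqref{eq:M}. That condition fails for $p=4$, as it must in view of the examples in \cite{WiseThesis,BM}.
\end{rem}

\end{document}
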